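# On exact stepdown control of the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that $s$ null hypotheses are tested using $p$-values of unknown dependence, and that the false discovery proportion ($FDP$) must satisfy $P\{FDP>\gamma\}\le\alpha$. Romano and Shaikh gave a sufficient condition on the critical values of a stepdown procedure. We give a necessary and sufficient one, by computing the worst-case value of $P\{FDP>\gamma\}$ exactly for every $s$, every $\gamma$ and all nondecreasing critical values. This yields the smallest possible rescaling constant, and stepdown procedures none of whose critical values can be increased. For the Lehmann–Romano critical values the optimal constant is $\kappa(\log s-\log\log s)+O(1)$, where $\kappa=\gamma/|\log(1-\gamma)|<1$; the earlier bound has 1 in place of $\kappa$. No procedure of any form improves on this expression. The difference is enough to retain all the Romano–Shaikh critical values while raising any prescribed one by a factor of order $\log s$. We also characterize all valid procedures that reject in order of significance, and give an explicit procedure that no nonrandomized procedure improves.

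## 1. Introduction

We study simultaneous tests of null hypotheses $H_1,\ldots,H_s$ based on $p$-values $\hat p_1,\ldots,\hat p_s$. The *false discovery proportion* ($FDP$) is the fraction of rejected hypotheses that are true, and is zero when nothing is rejected. Its mean is the false discovery rate of Benjamini and Hochberg [1]. Our concern is with its tail. For given $\gamma$ and $\alpha$ in $(0,1)$, we require

$$P\{FDP>\gamma\}\le\alpha \tag{1.1}$$

whatever the dependence among the $p$-values.

Lehmann and Romano [11] achieved (1.1) by dividing a natural sequence of stepdown constants by a harmonic sum. Romano and Shaikh [12] found a smaller divisor and extended their method to any nondecreasing sequence. Theirs is still the procedure presented for this problem in the recent account of Hemerik [8]. Guo, He and Sarkar [7] gave a slightly trimmed form of the bound. They also obtained improvements that use information about the joint distribution, as did Delattre and Roquain [2]. Döhler [3] read the bound of [12] as a system of linear inequalities and enlarged the constants as far as that system allows.

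All of these conditions are only sufficient. Sharp results are known for the generalized familywise error rate (Lehmann and Romano [11], Gordon [6]) and for rescaled stepup procedures (Romano and Shaikh [13]). For stepdown control of the $FDP$, Döhler [3, Section 5.5] points out that optimality of the Romano–Shaikh divisor is unproved, and leaves open whether his enlarged constants can be improved. We settle both questions by finding the exact worst-case probability. The earlier bound looks only at the last false rejection needed to push the $FDP$ above $\gamma$. The exact answer also takes account of the smaller critical values that the preceding false rejections had to pass.

Our main tool is linear programming duality. Its dual variables are decreasing transforms of $p$-values, or calibrators, which Vovk, Wang and Wang [16] used to describe admissible ways of merging $p$-values. Our results for general procedures also draw on the inversion of intersection tests by Genovese and Wasserman [4], and on the proof by Goeman, Hemerik and Solari [5] that closed testing is necessary for admissibility. For the false discovery rate, related results are due to Xu et al. [17] and, with e-values as inputs, to Sun and Wang [14].

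Section 2 fixes notation and recalls the earlier bound. Section 3 contains the main result, Theorem 3.1, followed by the size of the optimal constant, explicit larger critical values, and a lower bound for arbitrary procedures. Section 4 goes beyond stepdown procedures with fixed constants.

## 2. Stepdown procedures and the earlier bound

Let $I$ be the set of indices of the true hypotheses. The $p$-values lie in $[0,1]$, and our only assumption is

$$P\{\hat p_i\le u\}\le u\qquad\text{for all } u\in[0,1] \text{ and } i\in I. \tag{2.1}$$

A procedure *controls the $FDP$* if (1.1) holds for every $I$ and every joint distribution satisfying (2.1).

Write $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$ for the ordered $p$-values, with ties broken in favor of the smaller index. An *ordered procedure* rejects $H_{(1)},\ldots,H_{(R)}$, where $R$ is a Borel function of the ordered $p$-values. The *stepdown procedure* with constants $0\le a_1\le\cdots\le a_s$ takes the largest $R$ such that $\hat p_{(j)}\le a_j$ for all $j\le R$. We always put $a_0=0$.

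For integers $f\ge0$ and $r\ge1$, define

$$k(f)=\Big\lfloor\frac f{1-\gamma}\Big\rfloor+1,\qquad m(f)=k(f)-f,\qquad h(r)=r-\lfloor\gamma r\rfloor-1 .$$

If $r$ hypotheses are rejected and $f$ of them are false hypotheses, then

$$FDP>\gamma\iff f<(1-\gamma)r\iff k(f)\le r\iff f\le h(r). \tag{2.2}$$

Since $k$ is strictly increasing, $h(k(f))=f$. Hence $m(f)=\lfloor\gamma k(f)\rfloor+1$, and $m$ is nondecreasing. We call

$$W_f=\{f+1,\ldots,k(f)\}$$

the $f$th *window*; it has $m(f)$ elements. Put $\bar F=h(s)$. For $F\le\bar F$ we have

$$k(F)\le s,\qquad s-F\ge\lfloor\gamma s\rfloor+1\ge m(F). \tag{2.3}$$

The constants of Lehmann and Romano [11] are $\alpha\delta_j$, where

$$\delta_j=\frac{\lfloor\gamma j\rfloor+1}{s-h(j)} .$$

For a nondecreasing sequence $a$, let

$$D(a)=\max_{0\le F\le\bar F}\,(s-F)\sum_{j=1}^{k(F)}\frac{a_j-a_{j-1}}{\lfloor\gamma j\rfloor+1}. \tag{2.4}$$

**Theorem 2.1 (Romano and Shaikh [12]; Guo, He and Sarkar [7]).** *Under (2.1), the stepdown procedure with constants $a$ satisfies $P\{FDP>\gamma\}\le D(a)$. In particular, the constants $\alpha\delta_j/D(\delta)$ control the $FDP$.*

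On grouping terms with equal denominators, the $F$th term of (2.4) becomes the quantity $S(\gamma,s,s-F)$ of [12], with its sum stopped after $m(F)$ terms as in [7, Theorem 3.5]. The sum in [12] is at least as long. Thus an improvement on (2.4) is an improvement on either published bound. Theorem 2.1 will also follow from our results.

## 3. Exact control of the false discovery proportion

For $0\le F\le\bar F$, let $L_F(a)$ be the maximum of $w_0+\cdots+w_F$ over $w_f\ge0$ subject to

$$\sum_{f=0}^F w_f\,\big|W_f\cap\{1,\ldots,j\}\big|\le a_j,\qquad j=1,\ldots,s. \tag{3.1}$$

This program is feasible and bounded. Let $y_j\ge0$ be its dual variables and put $g_j=y_j+\cdots+y_s$. Linear programming duality gives

$$L_F(a)=\min\Big\{\sum_{j=1}^s g_j(a_j-a_{j-1}):\ g_1\ge\cdots\ge g_s\ge0,\ \ \sum_{j\in W_f}g_j\ge1\text{ for all }f\le F\Big\}. \tag{3.2}$$

We may take $g_1\le1$, and $g_j=0$ for $j>k(F)$. Define

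$$D^*(a)=\max_{0\le F\le\bar F}(s-F)L_F(a).$$

By (3.1), $D^*$ is positively homogeneous and nondecreasing in each $a_j$. By (3.2) with $g_1\le 1$, it is continuous.

**Theorem 3.1.** *Let $s\ge1$, $\gamma\in(0,1)$ and $0\le a_1\le\cdots\le a_s$.*

(i) *For the stepdown procedure with constants $a$, the maximum of $P\{FDP>\gamma\}$ over all $I$ and all distributions satisfying (2.1) equals $\min\{1,D^*(a)\}$. Hence the procedure controls the $FDP$ if and only if $D^*(a)\le\alpha$.*

(ii) *If $D^*(a)>\alpha$, then no ordered procedure that always rejects at least as many hypotheses controls the $FDP$.*

*Proof.* We begin with the upper bound. Let $F=\min\{s-|I|,\bar F\}$, so that $|I|\le s-F$. Take $g$ optimal in (3.2), put $g_{s+1}=0$, and define

$$\psi(u)=\sum_{j=1}^s(g_j-g_{j+1})\,1\{u\le a_j\}.$$

Then $\psi$ is nonnegative and nonincreasing, and $\psi(a_j)\ge g_j$. By (2.1), $E\psi(\hat p_i)\le L_F(a)$ for $i\in I$.

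Suppose that $FDP>\gamma$, with $R$ rejections of which $f$ are false hypotheses. By (2.2), $f\le F$ and $k(f)\le R$. So at least $m(f)$ true hypotheses are rejected. For $i\le m(f)$, the $i$th of them has rank at most $f+i$, and its $p$-value is therefore at most $\hat p_{(f+i)}\le a_{f+i}$. It follows that

$$\sum_{i\in I}\psi(\hat p_i)\ge\sum_{j\in W_f}g_j\ge1 .$$

Markov's inequality gives $P\{FDP>\gamma\}\le|I|L_F(a)\le D^*(a)$.

For the lower bound, let $F$ attain the maximum defining $D^*(a)$. Put $n=s-F$ and $I=\{1,\ldots,n\}$. Take $w$ optimal in (3.1), scaled down if necessary so that $n\sum_f w_f=\min\{1,D^*(a)\}$. With probability $nw_f$, generate the following configuration:

- $f$ of the false hypotheses receive $p$-value 0;
- the values $\min\{a_j,1\}$, $j\in W_f$, are assigned uniformly at random to distinct true hypotheses;
- every other $p$-value is 1.

This is possible by (2.3). With the remaining probability, let all $p$-values be 1.

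Fix $u<1$ and let $j$ be the number of constants not exceeding $u$. For $i\in I$,

$$P\{\hat p_i\le u\}=\sum_f w_f\,\big|W_f\cap\{1,\ldots,j\}\big|\le a_j\le u ,$$

so (2.1) holds.

In configuration $f$, the stepdown procedure makes at least $k(f)$ rejections. Consider any ordered procedure that does so. If it rejects at most $f$ false hypotheses, then $FDP>\gamma$ by (2.2). Otherwise it rejects a false hypothesis with $p$-value 1. It then rejects all $n$ true hypotheses, and $FDP\ge n/s>\gamma$ by (2.3). Thus $P\{FDP>\gamma\}\ge\min\{1,D^*(a)\}$, which completes (i) and proves (ii). $\square$

**Remark 3.1.** The maximum is unchanged if the true $p$-values are required to be exactly uniform. Their randomized probability integral transforms are uniform and no larger, and the last paragraph of the proof still applies. For computation, note that among indices $f\le F$ with the same $m(f)$, the largest has the smallest coefficients in (3.1). Each program therefore needs at most $\lfloor\gamma s\rfloor+1$ variables.

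**Corollary 3.1.** (i) *Let $c$ be nonnegative and nondecreasing, with $D^*(c)>0$. The constants $\alpha c_j/C$ control the $FDP$ if and only if $C\ge D^*(c)$.*

(ii) *Let $a\in[0,1]^s$ be nondecreasing, with $D^*(a)\le\alpha$. Starting from $a_0^*=0$, let $a_j^*$ be the largest $t\in[\max\{a_{j-1}^*,a_j\},1]$ such that*

$$D^*\big(a_1^*,\ldots,a_{j-1}^*,\,t,\,\max\{t,a_{j+1}\},\ldots,\max\{t,a_s\}\big)\le\alpha .$$

*Then $a^*\ge a$, the constants $a^*$ control the $FDP$, and no other nondecreasing $a'\in[0,1]^s$ with $a'\ge a^*$ does so.*

*Proof.* Part (i) follows from homogeneity. In (ii), the left endpoint is feasible by the preceding step, and a largest $t$ exists by continuity. The last step gives $D^*(a^*)\le\alpha$. Suppose that $a'\ge a^*$ controls the $FDP$ and first differs from $a^*$ at $j$. By monotonicity, $t=a'_j$ was feasible at step $j$, a contradiction. $\square$

The choice $g_j=1/(\lfloor\gamma j\rfloor+1)$ for $j\le k(F)$ is feasible in (3.2), since $g_j\ge1/m(f)$ on $W_f$. This recovers Theorem 2.1. The choice need not be optimal, even for parameters tabulated in [12].

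**Example 3.1.** Let $s=25$ and $\gamma=0.1$, and write $n=25-F$. For $a=\delta$, the $F$th term in (2.4) equals 1 for $F\le8$, equals $1+n/34$ for $9\le F\le17$, and equals $1+29n/408$ for $18\le F\le22$. Thus $D(\delta)\approx1.4975$, attained at $F=18$. All other terms are at most $25/17$.

Now $W_{18}=\{19,20,21\}$ and $g_{19}=1/2$, so $g_{20}$ and $g_{21}$ may be lowered from $1/3$ to $1/4$. This gives $7L_{18}(\delta)\le 7/34+7/16+3/4<1.40$. For $F=9$, the weights $w_8=1/17$ and $w_9=9/272$ satisfy (3.1) and give $16L_9(\delta)\ge25/17$. Hence $D^*(\delta)=25/17\approx1.4706$.

We next construct explicit weights that are asymptotically optimal for $\delta$. Let

$$A_f=\sum_{j\in W_f}\frac1{\lfloor\gamma j\rfloor+1},\qquad \Theta_j=\min_{h(j)\le f\le\bar F}A_f,\qquad g_j^\circ=\frac1{\Theta_j(\lfloor\gamma j\rfloor+1)} .$$

The $\Theta_j$ are nondecreasing and at least 1. If $j\in W_f$ with $f\le\bar F$, then $h(j)\le f$, so $\Theta_j\le A_f$. Thus $g^\circ$ is nonincreasing and has sum at least 1 on each such window. Setting

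$$D^\circ(a)=\max_{0\le F\le\bar F}(s-F)\sum_{j=1}^{k(F)}g^\circ_j(a_j-a_{j-1}),$$

we obtain

$$D^*(a)\le D^\circ(a)\le D(a). \tag{3.3}$$

In what follows, $\gamma$ and $\alpha$ are fixed, $s\to\infty$, and implied constants do not depend on $s$, $j$ or $F$. Write

$$\lambda=-\log(1-\gamma),\qquad \kappa=\gamma/\lambda<1,\qquad \ell_s=\log s-\log\log s .$$

**Lemma 3.1.** *If $g$ is nonnegative and nonincreasing, and $g_j=c/j+O(j^{-2})$ for a fixed $c>0$, then*

$$\max_{0\le F\le\bar F}(s-F)\sum_{j=1}^{k(F)}g_j(\delta_j-\delta_{j-1})=c\gamma\,\ell_s+O(1).$$

*Proof.* Since $s-h(j)>\gamma s$,

$$0\le\delta_j-\frac{\gamma j}s=\frac{\lfloor\gamma j\rfloor+1-\gamma j}{s-h(j)}+\frac{\gamma j\,h(j)}{s(s-h(j))}\le\frac1{\gamma s}+\frac{j^2}{s^2}. \tag{3.4}$$

The linear form $a\mapsto\sum_{j\le K}g_j(a_j-a_{j-1})$ has nonnegative coefficients. For $K\le s$, its value at $\delta$ is therefore

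$$\frac\gamma s\sum_{j\le K}g_j+O\Big(\frac{g_1}s+\frac1{s^2}\sum_{j\le K}(2j-1)g_j\Big)=\frac{c\gamma\log K+O(1)}s .$$

Take $K=k(F)$ and put $x=(F+1)/s$. As $x\log x$ is bounded, the $F$th term of the maximum is

$$c\gamma(1-x)\log(xs)+O(1)=c\gamma(\log s+\log x-x\log s)+O(1).$$

Finally, $\log x-x\log s\le-\log\log s-1$, with equality up to $o(1)$ at $F=\lfloor s/\log s\rfloor$. $\square$

**Theorem 3.2.** *As $s\to\infty$,*

$$D(\delta)=\ell_s+O(1),\qquad D^\circ(\delta)=\kappa\ell_s+O(1),\qquad D^*(\delta)=\kappa\ell_s+O(1).$$

*Proof.* We have $1/(\lfloor\gamma j\rfloor+1)=1/(\gamma j)+O(j^{-2})$, so Lemma 3.1 gives the first formula. Summing the same estimate over $W_f$, for $f\ge1$, gives

$$A_f=\gamma^{-1}\log(k(f)/f)+O(1/f)=1/\kappa+O(1/f).$$

Since $h(j)+1\ge(1-\gamma)j$, it follows that

$$\Theta_j=1/\kappa+O(1/j). \tag{3.5}$$

Hence $g_j^\circ=1/(\lambda j)+O(j^{-2})$, and Lemma 3.1 gives the second formula.

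By (3.3), it remains to bound $D^*(\delta)$ from below. Let $F=\lfloor s/\log s\rfloor$, which is at most $\bar F$ for large $s$. Put $x_0=0$ and $x_{t+1}=k(x_t)$. From $x_{t+1}\le e^\lambda x_t+1$ we get $x_t\le e^{\lambda t}/\gamma$. So the number $N$ of terms with $x_t\le F$ is at least $\lambda^{-1}\log(\gamma F)$.

The windows $W_{x_t}$ are disjoint. Giving weight $\gamma/s$ to each $x_t\le F$, and zero to all other indices, therefore satisfies (3.1) for the constants $\gamma j/s$. By (3.4), it does so for $\delta$ as well. Consequently

$$D^*(\delta)\ge K_s:=\frac{(s-F)\gamma N}s\ge\kappa\Big(1-\frac Fs\Big)\log(\gamma F)=\kappa\ell_s-O(1). \tag{3.6}$$

This proves the third formula. $\square$

The limiting ratio $D(\delta)/D^*(\delta)$ is about 1.054 for $\gamma=0.1$, 1.116 for $\gamma=0.2$ and 1.386 for $\gamma=0.5$. For small $\gamma$, the gain from rescaling is thus modest, as Remark 3.1 of [12] anticipated. The saving can instead be concentrated at chosen steps, where the gain is unbounded.

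**Theorem 3.3.** *Let $\rho=1-D^\circ(\delta)/D(\delta)$, and let $\nu_1,\ldots,\nu_s\ge0$ have sum at most 1. For every $s$, the stepdown procedure with constants*

$$a_j=\frac{\alpha\delta_j}{D(\delta)}+\alpha\rho\sum_{i\le j}\nu_i\delta_i$$

*controls the $FDP$. Moreover, $\rho\ge0$ and $\rho\to1-\kappa$. In particular, taking $\nu_i=1$ retains all the constants of Theorem 2.1 and multiplies the $i$th by $(1-\kappa+o(1))\log s$, uniformly in $i$.*

*Proof.* Let $e^{(i)}_j=\delta_i1\{j\ge i\}$. The $F$th term of $D^\circ(e^{(i)})$ vanishes unless $k(F)\ge i$. In that case $F\ge h(i)$, and the term is

$$(s-F)g_i^\circ\delta_i\le\frac{s-F}{s-h(i)}\le1 .$$

Since $D^\circ$ is a maximum of linear forms,

$$D^\circ(a)\le\alpha D^\circ(\delta)/D(\delta)+\alpha\rho=\alpha .$$

Control follows from (3.3) and Theorem 3.1. When $\nu_i=1$, the $i$th constant is multiplied by $1+\rho D(\delta)=1+D(\delta)-D^\circ(\delta)$. The remaining claims follow from (3.3) and Theorem 3.2. $\square$

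**Remark 3.2.** Optimizing within the earlier criterion cannot give these gains. Suppose that $a\ge\alpha\delta/D(\delta)$ and $D(a)\le\alpha$. Let $F$ attain the maximum in $D(\delta)$; then $F\to\infty$, because $D(\delta)\to\infty$. The $F$th term of (2.4) has nonnegative coefficients and already equals $\alpha$ at $\alpha\delta/D(\delta)$. Its coefficient of $a_J$ is positive whenever $J=\lceil m/\gamma\rceil-1<k(F)$ for an integer $m\geq 1$. So $a_J=\alpha\delta_J/D(\delta)$ for these $J$, and $sa_J\to0$ for each fixed one.

Splitting the sum in $D^\circ(a)$ at $J$ gives $D^*(a)\le sa_J+\alpha/\Theta_J$. Letting $s$ and then $J$ tend to infinity, (3.5) yields $\limsup D^*(a)\le\kappa\alpha$. Every such sequence can therefore be multiplied by $1/\kappa-o(1)$ without loss of control. The argument is the same for the untrimmed bound, so Döhler's enlargement [3] of the Romano–Shaikh stepdown constants can be improved for large $s$.

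Theorem 3.1(ii) concerns ordered procedures. An arbitrary procedure might lower its $FDP$ by rejecting hypotheses out of order. The next result shows that this does not help asymptotically.

**Theorem 3.4.** *Suppose that a procedure based on the $p$-values, possibly randomized and not necessarily ordered, controls the $FDP$. Suppose also that it rejects every hypothesis rejected by the stepdown procedure with constants $\alpha\delta_j/C$, or merely with constants $\alpha\gamma j/(sC)$. Then $C\ge\kappa\ell_s-O(1)$.*

*Proof.* By (3.4), it suffices to treat the second set of constants. Replacing $C$ by $\max\{C,1\}$, we may assume that they are all less than 1. Take $F$ and the weights leading to (3.6), multiplied by $\alpha/C$, and use the construction in Theorem 3.1. Some configuration $f$ then occurs with probability $\min\{1,\alpha K_s/C\}$.

Relabel all $s$ hypotheses by an independent uniform permutation. Each fixed relabeling satisfies (2.1), so (1.1) holds for the mixture.

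In configuration $f$, the procedure rejects the $k(f)$ hypotheses with $p$-values below 1. Suppose it also rejects $t$ others, of which $Y$ are false hypotheses. By (2.2), $FDP\le\gamma$ requires $Y>(1-\gamma)t$, and in particular $t\ge1$. Condition on the $p$-values and on the procedure's randomization. The false hypotheses among the $s-k(f)$ with $p$-value 1 then form a uniformly distributed subset of size $F-f$. By Markov's inequality, the conditional probability that $FDP\le\gamma$ is at most

$$\eta=\frac F{(1-\gamma)(s-k(F))}=O(1/\log s).$$

Thus $\alpha\ge(1-\eta)\min\{1,\alpha K_s/C\}$. For large $s$ we have $1-\eta>\alpha$, and so $C\ge(1-\eta)K_s\ge\kappa\ell_s-O(1)$. $\square$

## 4. Control by general procedures

We now extend the exact criterion to all ordered procedures, with no monotonicity assumption. For $1\le r\le s$ and $0\le F<s$, put $f=\min\{F,h(r)\}$. Whenever $r-f\le s-F$, define

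$$J(r,F)=\{f+1,\ldots,r\}\cup\{r+F-f+1,\ldots,s\}.$$

This set has $s-F$ elements. It gives the latest ranks that $s-F$ true hypotheses can occupy if $r$ rejections are to produce $FDP>\gamma$. The following result is a form of the closure principle of [4, 5] for (1.1), with local tests of the kind studied in [16].

**Theorem 4.1.** (i) *An ordered procedure controls the $FDP$ if and only if there are nonincreasing functions $\psi_0,\ldots,\psi_{s-1}:[0,1]\to[0,1]$, with $(s-F)\int_0^1\psi_F\le\alpha$, such that whenever it makes $r\ge1$ rejections,*

$$\sum_{j\in J(r,F)}\psi_F(\hat p_{(j)})\ge1\qquad\text{for every $F$ for which $J(r,F)$ is defined.} \tag{4.1}$$

(ii) *Every ordered procedure that controls the $FDP$ is dominated, in number of rejections, by one that is maximal among such procedures.*

*Proof.* Assume (4.1), and suppose that $FDP>\gamma$ with $r$ rejections. Let $F=s-|I|$. At most $f=\min\{F,h(r)\}$ false hypotheses are rejected, so $r-f\le|I|$ and $J(r,F)$ is defined. The $i$th true hypothesis has rank at most $f+i$ if $i\le r-f$, and at most $F+i$ otherwise. These bounds are the elements of $J(r,F)$. Hence $\sum_{i\in I}\psi_F(\hat p_i)\ge1$. The sum has mean at most $\alpha$, so Markov's inequality gives (1.1).

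Conversely, assume control. Fix $F$ and put $n=s-F$. Take finitely many vectors of ordered $p$-values, each leading to some $r\ge1$ for which $J(r,F)$ is defined. Let $q^1,\ldots,q^M$ be their subvectors indexed by the respective sets $J(r,F)$.

Let $I=\{1,\ldots,n\}$. Assign the entries of $q^t$ to the true hypotheses in any order, and the remaining entries of the full vector to the false ones. Ties favor the true hypotheses, so at least $r-f>\gamma r$ of them are rejected.

Let $U$ be the set of entries of the $q^t$ that are less than 1. Consider weights $w_t\ge0$ satisfying

$$\sum_t w_t\,\#\{i:q^t_i\le u\}\le u\qquad\text{for all } u\in U.$$

Mixing the configurations as in Theorem 3.1 gives a distribution satisfying (2.1) with $P\{FDP>\gamma\}\ge\min\{1,n\sum_t w_t\}$. So $\sum_t w_t\le\alpha/n$ for all such weights. By duality, there are $y_u\ge0$ with $\sum_u uy_u\le\alpha/n$ such that

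$$\psi(x)=\min\Big\{1,\sum_{u\in U}y_u1\{x\le u\}\Big\}$$

satisfies $\sum_i\psi(q_i^t)\ge1$ for every $t$. Also $\int_0^1\psi\le\alpha/n$.

The nonincreasing functions from $[0,1]$ to $[0,1]$ form a compact set under pointwise convergence. The integral is continuous on this set, being a uniform limit of Riemann sums. The finite intersection property now gives one $\psi_F$ that serves for all vectors. This proves (i).

For (ii), consider a chain of ordered procedures that control the $FDP$. On any finite set of vectors, its pointwise maximum agrees with some member of the chain. By (i) and the same compactness argument, there are functions $\psi_F$ for which this maximum satisfies (4.1). Take the largest $r$ satisfying (4.1), or 0 if there is none. This defines a Borel procedure that controls the $FDP$ and dominates the chain. Zorn's lemma completes the proof. $\square$

Part (ii) is not constructive. We close with an explicit procedure that is maximal in a stronger sense. For $0\le f\le\bar F$, let

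$$d_f=\min\big\{m(f),\max\{1,\lfloor\gamma s\rfloor\}\big\},\qquad v_0=\frac\alpha s,\qquad v_f=\frac\alpha{s-f}-\frac\alpha{s-f+1}\quad(f\ge1).$$

Put $b_{-1}=0$ and $b_f=\sum_{c\le f}d_cv_c$. By (2.3), $b_f\le d_f\alpha/(s-f)\le\alpha$. For $F\le\bar F$, define

$$\phi_F(u)=\begin{cases}1,&u=0,\\ 1/d_c,& b_{c-1}<u\le b_c,\quad 0\le c\le F,\\ 0,&u>b_F.\end{cases}$$

These functions are nonincreasing in $u$ and nondecreasing in $F$, and $\int_0^1\phi_F=\alpha/(s-F)$. Say that window $F$ *passes* if

$$\sum_{j\in W_F}\phi_F(\hat p_{(j)})\ge1 .$$

Let $\hat F$ be the first of $0,\ldots,\bar F$ whose window fails, or $\bar F+1$ if all pass. Reject the

$$R=\min\{s,k(\hat F)-1\}=\min\big\{s,\lfloor\hat F/(1-\gamma)\rfloor\big\} \tag{4.2}$$

most significant hypotheses. For $\gamma s<1$, this is Holm's procedure [9]. The factor $1/(1-\gamma)$ is the augmentation of van der Laan, Dudoit and Pollard [15]. Weights that are reciprocals of integers underlie Hommel's inequality [10] and the grid harmonic function of [16].

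**Theorem 4.2.** *The procedure (4.2) controls the $FDP$. Suppose that a nonrandomized procedure based on the $p$-values, not necessarily ordered or symmetric, makes at least $R$ rejections at every point of $[0,1]^s$ and more at some point. Then it does not control the $FDP$.*

*Proof.* Let $F=\min\{s-|I|,\bar F\}$. Suppose that $FDP>\gamma$ and that $f$ false hypotheses are rejected. Then $f\le F$ and $k(f)\le R<k(\hat F)$, so window $f$ passes. The rank comparison in Theorem 3.1, together with $\phi_F\ge\phi_f$, gives $\sum_{i\in I}\phi_F(\hat p_i)\ge1$. Markov's inequality gives (1.1).

For the second claim, we place a small mass at the point of improvement, as in the admissibility arguments of [14]. Suppose that the competitor rejects more than $R$ hypotheses at $p^0$, and let $F=\hat F(p^0)$. Then $F\le\bar F$, and the competitor makes at least $k(F)$ rejections at $p^0$.

Let $I$ consist of the $n=s-F$ hypotheses with ranks $F+1,\ldots,s$ at $p^0$. With this choice of $I$, any set of at least $k(F)$ rejections has $FDP>\gamma$.

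Nonzero values of $\phi_F$ are at least $1/m(F)$. Since window $F$ fails at $p^0$, its last term is zero, and so are the terms of all later ranks. Thus

$$\sigma:=\sum_{i\in I}\phi_F(p_i^0)<1 .$$

In particular, $p_i^0>0$ for $i\in I$.

For $0\le c\le F$, a *configuration of type $c$* gives $p$-value 0 to all false hypotheses, $b_c$ to $d_c$ of the true ones, and 1 to the rest. Windows $0,\ldots,F$ all pass in such a configuration. The competitor therefore makes at least $k(F)$ rejections there as well.

Let $I_c=\{i\in I:b_{c-1}<p_i^0\le b_c\}$. For small $\varepsilon>0$, put

$$z_{c,i}=d_cv_c-\varepsilon1\{i\in I_c\},\qquad \pi_c=\frac1{d_c}\sum_{i\in I}z_{c,i}=nv_c-\frac{\varepsilon|I_c|}{d_c}.$$

Either $d_c=1$ or $d_c\le\lfloor\gamma s\rfloor<n$. In both cases, $0<z_{c,i}\le\pi_c$ for small $\varepsilon$. The vector $(z_{c,i}/\pi_c)_{i\in I}$ thus lies in $[0,1]^I$ and has integer sum $d_c$. Any such vector is a convex combination of indicators of $d_c$-element subsets. So there is a random configuration of type $c$ in which $\hat p_i=b_c$ with probability $z_{c,i}/\pi_c$.

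Use this random configuration with probability $\pi_c$, and use $p^0$ with probability $\varepsilon$. Otherwise let all $p$-values be 1. The first two cases have total probability

$$\varepsilon+\sum_{c=0}^F\pi_c=\alpha+\varepsilon(1-\sigma),$$

which lies in $(\alpha,1)$ for small $\varepsilon$.

For $i\in I$ and $c\le F$, we have $P\{\hat p_i\le b_c\}=b_c$. The only possible atom of $\hat p_i$ outside $\{b_0,\ldots,b_F,1\}$ has mass $\varepsilon$ and is at $p_i^0>0$. Hence (2.1) holds for small $\varepsilon$, while the competitor has $P\{FDP>\gamma\}>\alpha$. $\square$

**Remark 4.1.** Window $F$ passes if all its $p$-values are at most $b_F$, and fails if all exceed $b_F$. For fixed $\alpha$ and $\gamma$, $b_F$ has exact order $1/s+F^2/s^2$. The Romano–Shaikh constant at step $F+1$ has order $(F+1)/(s\log s)$. So (4.2) pays no logarithmic penalty when $F$ is bounded or proportional to $s$. It is more conservative when $F$ is near $\sqrt s$, and for large $s$ neither procedure dominates the other.

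## 5. Conclusions

Under arbitrary dependence, a stepdown procedure controls the $FDP$ exactly when $D^*(a)\le\alpha$. This determines the best rescaling of every nondecreasing sequence. It also extends every valid sequence, by a series of one-dimensional searches, to one that cannot be increased. The Romano–Shaikh divisor is too large by the asymptotic factor $|\log(1-\gamma)|/\gamma$. The remaining logarithm cannot be avoided by any procedure that retains all of the rescaled constants, although it can be removed at any one prescribed step.

Two things are not given in closed form. The finite-sample constant $D^*$ is in general obtained by linear programming, although $D^\circ$ is explicit and, for the Lehmann–Romano constants, within $O(1)$ of it. Also, Theorem 4.1 shows that a maximal ordered procedure dominating that of Romano and Shaikh exists, but we have no formula for one.
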